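\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{lm}[dfn]{Lemma}
\theoremstyle{remark}
\newtheorem{exam}[dfn]{Example}
\newtheorem{rem}[dfn]{Remark}

\newcommand{\Falg}{\mathcal{F}_{\mathrm{alg}}(H)}
\newcommand{\Fq}{\mathcal{F}_q(H)}

\title[The dual and conjugate system without partitions]{The dual and conjugate system for $q$-Gaussians without partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of A. Miyagawa and R. Speicher that finitely many $q$-Gaussians have a normalized dual system and a Lipschitz conjugate system whenever $-1<q<1$. One commutator identity for products of right annihilation operators takes the place of the combinatorics of crossing partitions, and all estimates are reduced to one $\ell^1$-bound on coefficients. The argument also applies to the mixed $q_{ij}$-relations.
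\end{abstract}

\maketitle

\section{Introduction}

The relations
$$l_il_j^*-q\,l_j^*l_i=\delta_{ij}\qquad(1\le i,j\le d)$$
lead from the fermionic case $q=-1$, through the free case $q=0$, to the bosonic case $q=1$. M. Bo\.zejko and R. Speicher \cite{BS91} realized them on a deformed Fock space, and the operators $A_i=l_i+l_i^*$ on this space are called $q$-Gaussians. Much of the work on these operators asks which properties of free semicircular elements persist for $-1<q<1$.

Two such properties, which come from D. Voiculescu's theory of free entropy \cite{Voi98}, are the existence of a dual system and of a conjugate system. Y. Dabrowski \cite{Dab14} obtained a conjugate system when $|q|$ is small in terms of $d$. The restriction on $q$ was removed by A. Miyagawa and R. Speicher \cite[Theorem 1.1]{MS23}, and our purpose is to give a simpler proof of their result.

\begin{thm}\label{main}
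For every $d\in\mathbb{N}$ and every $-1<q<1$, the tuple $A=(A_1,\ldots,A_d)$ of $q$-Gaussians has a normalized dual system and a conjugate system, and the latter is Lipschitz conjugate.
\end{thm}

Consequences of this theorem, such as the maximality of the free entropy dimension, are listed in \cite[Corollary 1.2]{MS23}. For recent applications to the simplicity of $C^*$-algebras, see \cite{AJW26} and \cite{KLW26}.

Let us recall how the existing proofs go. In \cite{MS23} the dual system is expanded over a family of partitions, whose crossings are counted by special drawing rules, and the commutation relation is checked by bijections between such partitions. The Lipschitz property rests on a second expansion, over another family of partitions, and on Bo\.zejko's Haagerup inequality \cite{Boz99}. M. Kumar, A. Skalski and M. Wasilewski \cite{KSW23} and Kumar \cite{Kum23} carried the partition method over to non-tracial settings. Z. Yang \cite{Yang23} treats the much larger class of twisted Araki--Woods algebras by another route, where a Wick formula and its inverse, both sums over incomplete matchings, are used to compute free difference quotients.

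We will use none of these expansions. With $\rho_1,\ldots,\rho_d$ the right $q$-annihilation operators, we define the dual system on the basis vector of a word $w$ by
$$D_ie_w=\sum_{w=uiv}(-1)^{|v|}q^{\frac{|v|(|v|+1)}{2}}\rho_{v_1}\cdots\rho_{v_{|v|}}e_u .$$
There is just one term for each occurrence of the letter $i$ in $w$. In the commutator $[D_i,A_j]$ the contribution of each occurrence vanishes by itself, as a consequence of the Leibniz rule (Lemma \ref{key}). The conjugate variables can be read off from the formula. We estimate the $\ell^1$-norm of their coefficients, and this makes the Lipschitz property a matter of the triangle inequality. In particular, we need no Haagerup inequality and no formula for the derivatives of Wick polynomials.

Several ingredients are due to others. A normalized dual system is uniquely determined on polynomials, so the formula above is a resummation of \cite[Proposition 4.5]{MS23}, which suggested it. The insight that the quadratic exponent of $q$ absorbs all losses in the estimates also belongs to \cite{MS23}. The commutator $[\rho_k,A_j]$ was used by D. Shlyakhtenko \cite{Shl04} as a substitute for a dual system. Our bound for the inverse of the $q$-symmetrizer is an $\ell^1$-version of an estimate of Bo\.zejko \cite{Boz98}, and it comes from a factorization of D. Zagier \cite{Zag92}. We prove whatever we need of these results. We quote only the construction of the $q$-Gaussians and their trace, and the closability statement which is implicit in the definition of Lipschitz conjugate variables.

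Section \ref{Prelim} contains the definitions and the bound for the symmetrizer. Section \ref{One}, which serves only as motivation, shows for $d=1$ where the coefficients come from. We construct the dual and the conjugate system in Section \ref{Multi} and prove the Lipschitz property in Section \ref{Lip}.

\section{Preliminaries}\label{Prelim}

\subsection{$q$-Gaussian algebras}
We fix $-1<q<1$, with the convention $0^0=1$, and a Hilbert space $H$ with orthonormal basis $e_1,\ldots,e_d$. For a word $w=w_1\cdots w_n$ of length $|w|=n$ in the alphabet $[d]=\{1,\ldots,d\}$, we put $e_w=e_{w_1}\otimes\cdots\otimes e_{w_n}$. The empty word gives the vacuum vector $e_0$. These vectors form a basis of the algebraic direct sum $\Falg=\bigoplus_{n\ge0}H^{\otimes n}$, which is orthonormal for the usual inner product $\langle\cdot,\cdot\rangle_0$. A sum over $w=ujv$, for a given word $w$ and a given letter $j$, runs over the occurrences of $j$ in $w$; the words $u$ and $v$ may be empty.

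We use the following facts from \cite[Proposition 1, Lemmas 2 and 4]{BS91}. The $q$-symmetrizer
$$P^{(n)}e_w=\sum_{\pi\in S_n}q^{\mathrm{inv}(\pi)}e_{w_{\pi(1)}\cdots w_{\pi(n)}},$$
where $\mathrm{inv}(\pi)$ is the number of inversions, is strictly positive on $H^{\otimes n}$. Hence $\langle\zeta,\eta\rangle_q=\langle\zeta,\bigoplus_nP^{(n)}\eta\rangle_0$ is an inner product on $\Falg$, which we take linear in $\zeta$. On the completion $\Fq$, the formulas
\begin{equation}\label{left}
l_j^*e_w=e_{jw},\qquad l_je_w=\sum_{w=ujv}q^{|u|}e_{uv}
\end{equation}
define bounded operators which are adjoint to each other. The $q$-Gaussians $A_j=l_j+l_j^*$ generate a von Neumann algebra $W^*(A)$, on which $\tau=\langle\,\cdot\,e_0,e_0\rangle_q$ is a faithful trace \cite[Theorem 4.4]{BS94}.

The Wick polynomials are given by the linear map $Q:\Falg\to\mathbb{C}\langle x_1,\ldots,x_d\rangle$ with
\begin{equation}\label{wick}
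Q[e_0]=1,\qquad Q[e_{jw}]=x_jQ[e_w]-Q[l_je_w].
\end{equation}
By induction, $Q[\eta](A)e_0=\eta$, and $Q[e_w]$ equals $x^w=x_{w_1}\cdots x_{w_n}$ up to terms of lower degree. So $Q$ is bijective with inverse $p\mapsto p(A)e_0$. In this way we identify the polynomials with $\Falg$, and $L^2(W^*(A),\tau)$ with $\Fq$.

The reversal of words commutes with $P^{(n)}$, because conjugation by the order-reversing permutation preserves $\mathrm{inv}$. It is therefore a unitary on $\Fq$, and it transforms \eqref{left} into the right creation and annihilation operators
$$\rho_k^*e_w=e_{wk},\qquad \rho_ke_w=\sum_{w=ukv}q^{|v|}e_{uv}.$$
Put $\Xi e_w=q^{|w|}e_w$. Since $\rho_k^*$ commutes with $l_j^*$, we have $[\rho_k,l_j]=0$. The formula for $\rho_k$ gives $\rho_ke_{jw}=l_j^*\rho_ke_w+\delta_{jk}q^{|w|}e_w$, and $\rho_k$ lowers the length by one. Thus (compare \cite[Lemma 3.1]{Shl04})
\begin{equation}\label{comm}
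[\rho_k,A_j]=\delta_{jk}\Xi,\qquad \rho_k\Xi=q\,\Xi\rho_k.
\end{equation}

We will work with the norm $\|\sum_w\alpha_we_w\|_{\ell^1}=\sum_w|\alpha_w|$. The corresponding norm of an operator $X$ on $H^{\otimes n}$ is $\|X\|_{\ell^1}=\max_{|w|=n}\|Xe_w\|_{\ell^1}$, and it does not change if $X$ is tensored with an identity.

\begin{lm}\label{inverse}
For all $n\ge0$ we have
$$\|(P^{(n)})^{-1}\|_{\ell^1}\le C^n,\qquad\text{where}\qquad C=\prod_{k=1}^\infty\frac{1+|q|^k}{1-|q|^{k+1}}<\infty.$$
\end{lm}

\begin{proof}
For $n\ge1$ define $R_n$ on $H^{\otimes n}$ by $R_n\eta=\sum_je_j\otimes l_j\eta$. The identity $\langle e_{ju},\eta\rangle_q=\langle e_u,l_j\eta\rangle_q$ says that $P^{(n)}=(1\otimes P^{(n-1)})R_n$. So $R_n$ is invertible, and it is enough to show $\|R_n^{-1}\|_{\ell^1}\le C$.

Define $U$ and $S$ on $H^{\otimes(n+1)}$ by $Ue_{wa}=q^ne_{aw}$ and $Se_{abv}=qe_{bav}$, where $a,b$ are letters. For $|w|=n$ we get from \eqref{left}
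$$R_{n+1}e_{wa}=(R_ne_w)\otimes e_a+q^ne_{aw},\qquad R_{n+1}e_{aw}=e_{aw}+S(e_a\otimes R_ne_w).$$
Subtracting $q^n$ times the second equation from the first yields Zagier's factorization in the form
$$R_{n+1}(1-U)=(1-SU)(R_n\otimes1).$$
Since $\|U\|_{\ell^1}=|q|^n$ and $\|SU\|_{\ell^1}=|q|^{n+1}$, the Neumann series gives
$$\|R_{n+1}^{-1}\|_{\ell^1}=\|(1-U)(R_n^{-1}\otimes1)(1-SU)^{-1}\|_{\ell^1}\le\frac{1+|q|^n}{1-|q|^{n+1}}\,\|R_n^{-1}\|_{\ell^1}.$$
As $R_1=1$, the claim follows.
\end{proof}

\subsection{Conjugate systems}
The free difference quotients are the linear maps on polynomials with $\partial_ix^w=\sum_{w=uiv}x^u\otimes x^v$.

\begin{dfn}[\cite{Voi98}, \cite{Dab14}]
Vectors $\xi_1,\ldots,\xi_d\in\Fq$ form a \emph{conjugate system} for $A$ if
$$\langle p(A)\xi_i,e_0\rangle_q=(\tau\otimes\tau)\big((\partial_ip)(A)\big)$$
for all $i\in[d]$ and all polynomials $p$. In this case each $\partial_j$ is closable as an operator from $\Fq$ to $\Fq\otimes\Fq$, by \cite[Corollary 4.2]{Voi98}. The system is called \emph{Lipschitz conjugate} if, for all $i,j\in[d]$, the vector $\xi_i$ lies in the domain of the closure $\overline{\partial_j}$ and $\overline{\partial_j}\xi_i\in W^*(A)\overline{\otimes}W^*(A)$.
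\end{dfn}

\subsection{Dual systems}\label{Dual}
Let $P_0$ be the orthogonal projection onto $\mathbb{C}e_0$.

\begin{dfn}[\cite{Voi98}, \cite{Shl06}, \cite{MS23}]
Operators $D_1,\ldots,D_d$ in $\Fq$ with domain $\Falg$ form a \emph{normalized dual system} for $A$ if, for all $i,j\in[d]$,
$$D_ie_0=0,\qquad [D_i,A_j]=\delta_{ij}P_0\ \text{ on }\Falg,\qquad e_0\in\mathrm{dom}(D_i^*).$$
\end{dfn}

For such a system, the vectors $\xi_i=D_i^*e_0$ form a conjugate system (see \cite[Theorem 1]{Shl06}). Indeed, write $A^w=A_{w_1}\cdots A_{w_n}$. Moving $D_i$ to the right gives $D_i(A^w)^*e_0=\sum_{w=uiv}(A^v)^*P_0(A^u)^*e_0$, and so
$$\langle A^w\xi_i,e_0\rangle_q=\langle e_0,D_i(A^w)^*e_0\rangle_q=\sum_{w=uiv}\tau(A^u)\tau(A^v).$$

\section{One variable case}\label{One}

Let $d=1$, $f_n=e_1^{\otimes n}$ and $[n]_q=1+q+\cdots+q^{n-1}$, so that $Af_n=f_{n+1}+[n]_qf_{n-1}$. By \eqref{comm}, $\rho$ would be a dual operator if we had $P_0$ in place of $\Xi$. Let us try to build $D$ from powers of $\rho$, with unknown coefficients:
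$$Df_n=\sum_{k+m=n-1}c_m\rho^mf_k .$$
From $[\rho^m,A]=[m]_q\Xi\rho^{m-1}$ and $[k+m]_q=[k]_q+q^k[m]_q$ one finds
$$[D,A]f_n=c_n\rho^nf_0+\sum_{\substack{k+m=n-1\\ m\ge1}}[m]_q\,(c_m+q^mc_{m-1})\,\Xi\rho^{m-1}f_k .$$
The first term is $c_0P_0f_n$. So we should take $c_0=1$ and $c_m=-q^mc_{m-1}$. We will now see that the same coefficients work for every $d$.

\section{Multi-variable case}\label{Multi}

For a word $v=v_1\cdots v_m$ put $\rho_v=\rho_{v_1}\cdots\rho_{v_m}$, which is the identity for the empty word. We define a linear map $T$ from $\Falg$ to the operators on $\Falg$ by
$$T(e_v)=c_{|v|}\,\rho_v,\qquad\text{where}\qquad c_m=(-1)^mq^{\frac{m(m+1)}{2}}.$$

\begin{lm}\label{key}
For every word $v$ and every $j\in[d]$,
$$T(e_v)A_j+q\,T(l_je_v)\,\Xi=A_jT(e_v).$$
\end{lm}

\begin{proof}
This is trivial for the empty word, so let $m=|v|\ge1$. By the Leibniz rule and \eqref{comm},
$$q^m[\rho_v,A_j]=\sum_{v=v'jv''}q^{|v'|+1+|v''|}\rho_{v'}\,\Xi\,\rho_{v''}=q\sum_{v=v'jv''}q^{|v'|}\rho_{v'v''}\,\Xi .$$
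Multiply by $-c_{m-1}$. Since $-q^mc_{m-1}=c_m$, the left-hand side becomes $[T(e_v),A_j]$. By \eqref{left}, the right-hand side becomes $-q\,T(l_je_v)\Xi$.
\end{proof}

\begin{prop}\label{dual}
The operators $D_1,\ldots,D_d$ on $\Falg$ given by
$$D_ie_w=\sum_{w=uiv}T(e_v)e_u$$
satisfy $D_ie_0=0$ and $[D_i,A_j]=\delta_{ij}P_0$.
\end{prop}

\begin{proof}
The sum for $D_ie_0$ is empty. Now let $w$ be any word. An occurrence of $i$ in $jw$ is either the first letter or an occurrence in $w$, so
$$D_il_j^*e_w=\delta_{ij}T(e_w)e_0+\sum_{w=uiv}T(e_v)l_j^*e_u .$$
To compute $D_il_je_w$ we have to choose two different positions in $w$: a letter $j$, which is deleted, and a letter $i$, at which the word is cut. Let us fix the cut $w=uiv$ first. The deleted letter lies in $u$ or in $v$, and in the second case the letters of $ui$ contribute the additional factor $q^{|u|+1}$ to its weight in \eqref{left}. Hence
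$$D_il_je_w=\sum_{w=uiv}\Big(T(e_v)l_je_u+q^{|u|+1}T(l_je_v)e_u\Big).$$
We add the two equations. With $T(e_w)e_0=P_0e_w$ and Lemma \ref{key} we obtain
\begin{align*}
D_iA_je_w&=\delta_{ij}P_0e_w+\sum_{w=uiv}\Big(T(e_v)A_j+q\,T(l_je_v)\,\Xi\Big)e_u\\
&=\delta_{ij}P_0e_w+A_jD_ie_w.\qedhere
\end{align*}
\end{proof}

\begin{exam}
For letters $a,b,c$, the three possible cuts give
$$D_ie_{abc}=\delta_{ic}e_{ab}-q\,\delta_{ib}\rho_ce_a+q^3\delta_{ia}\rho_b\rho_ce_0=\delta_{ic}e_{ab}-q\,\delta_{ib}\delta_{ac}e_0,$$
in agreement with \cite[Example 4.1]{MS23}.
\end{exam}

It remains to find $D_i^*e_0$. The series below is that of \cite[Corollary 4.7]{MS23}, written with the inverse symmetrizer as in \cite[Theorem 4.3]{Yang23}.

\begin{thm}\label{conjugate}
For $i\in[d]$, the vectors
$$\xi_{i,m}=c_m\,(P^{(2m+1)})^{-1}\sum_{|v|=m}(P^{(m)}e_v)\otimes e_{iv}\ \in H^{\otimes(2m+1)}\qquad(m\ge0)$$
satisfy
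\begin{equation}\label{decay}
\sum_{m=0}^\infty L^{2m+1}\|\xi_{i,m}\|_{\ell^1}<\infty\qquad\text{for every }L>0.
\end{equation}
The series $\xi_i=\sum_m\xi_{i,m}$ converges in $\Fq$, and $D_i^*e_0=\xi_i$. Consequently, $(D_1,\ldots,D_d)$ is a normalized dual system and $(\xi_1,\ldots,\xi_d)$ is a conjugate system for $A$.
\end{thm}

\begin{proof}
There are $d^m$ words $v$ of length $m$, and $\|P^{(m)}e_v\|_{\ell^1}\le m!$. So Lemma \ref{inverse} gives
$$\|\xi_{i,m}\|_{\ell^1}\le|q|^{\frac{m(m+1)}{2}}\,C^{2m+1}\,d^m\,m!,$$
and \eqref{decay} follows from the ratio test. For $L=\max_j\|l_j^*\|$ we have $\|e_w\|_q\le L^{|w|}$, so that the series for $\xi_i$ converges in $\Fq$.

Since $\rho_v^*e_0=e_v$, we have for every word $w$
$$\langle D_ie_w,e_0\rangle_q=\sum_{w=uiv}c_{|v|}\langle e_u,e_v\rangle_q .$$
Only a cut in the middle of $w$ can contribute. Thus the right-hand side is equal to $c_m\langle e_u,P^{(m)}e_v\rangle_0$ if $w=uiv$ with $|u|=|v|=m$, and it is zero if $w$ is not of this form. By the definition of the $\xi_{i,m}$, this is exactly $\langle e_w,\xi_i\rangle_q$. Hence $e_0\in\mathrm{dom}(D_i^*)$ and $D_i^*e_0=\xi_i$. The last assertion follows from Proposition \ref{dual} and Section \ref{Dual}.
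\end{proof}

\section{Lipschitz conjugate}\label{Lip}

The remaining part of Theorem \ref{main} depends only on the decay \eqref{decay}.

\begin{cor}\label{lipschitz}
The conjugate system $(\xi_1,\ldots,\xi_d)$ is Lipschitz conjugate.
\end{cor}

\begin{proof}
For $r>0$ we consider, as in \cite{GS14}, the norm $N_r(\sum_w\alpha_wx^w)=\sum_w|\alpha_w|r^{|w|}$ on polynomials. Put $K=(1-|q|)^{-1}$ and $L=r+K\ge1$. By \eqref{left} we have $\|l_je_w\|_{\ell^1}\le K$. It follows by induction on the length that $N_r(Q[e_w])\le L^{|w|}$, since \eqref{wick} gives
$$N_r(Q[e_{jw}])\le rL^{|w|}+KL^{|w|-1}\le L^{|w|+1}.$$
So, by \eqref{decay}, the polynomials $p_m=Q[\xi_{i,m}]$ satisfy
\begin{equation}\label{entire}
\sum_{m=0}^\infty N_r(p_m)<\infty\qquad\text{for every }r>0.
\end{equation}
Now let $a=\max_j\|A_j\|$ and $r=a+1$. Then we have, in the operator norms,
$$\|p(A)\|+\|(\partial_jp)(A)\|\le N_r(p)$$
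for all polynomials $p$, because for a monomial of degree $n$ the left-hand side is at most $a^n+na^{n-1}\le r^n$. Therefore $\sum_mp_m(A)$ converges in norm in $W^*(A)$, and $\sum_m(\partial_jp_m)(A)$ converges in norm in $W^*(A)\overline{\otimes}W^*(A)$. Both series then also converge in $L^2$, the first one to $\xi_i$. This shows that $\xi_i\in\mathrm{dom}(\overline{\partial_j})$ and
\[\overline{\partial_j}\xi_i=\sum_{m=0}^\infty(\partial_jp_m)(A)\in W^*(A)\overline{\otimes}W^*(A).\qedhere\]
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rem}
The proof also shows that $\xi_i$ lies in the norm closure of the polynomials in $A$, and \eqref{entire} says that it is given by a noncommutative power series with infinite radius of convergence. The latter fact is obtained in \cite[Section 6]{MS23} from a third expansion over partitions, and it is the estimate used there to construct a free Gibbs potential.
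\end{rem}

\begin{rem}
As in \cite[Remark 5.4]{MS23}, one can replace $q$ by a real symmetric matrix $(q_{jk})$ with $q_*=\max_{j,k}|q_{jk}|<1$; see \cite{BS94} for the Fock space. In our argument only the weights change. In $P^{(n)}$, an inversion between letters $j$ and $k$ has weight $q_{jk}$. With $q_j(w)=\prod_sq_{jw_s}$, the weights in $l_j$ and $\rho_k$ become $q_j(u)$ and $q_k(v)$. If we set $\Xi_je_w=q_j(w)e_w$, then \eqref{comm} reads $[\rho_k,A_j]=\delta_{jk}\Xi_j$ and $\rho_k\Xi_j=q_{jk}\Xi_j\rho_k$. For fixed $i$ we use, in place of $c_{|v|}$, the coefficient
$$c(v)=(-1)^{|v|}q_i(v)\prod_{s<t}q_{v_sv_t},$$
which in $\xi_{i,m}$ has to be put inside the sum. It satisfies
$$c(v'jv'')=-q_{ij}\,q_j(v')\,q_j(v'')\,c(v'v'').$$
So Lemma \ref{key} holds with $q_{ij}T(l_je_v)\Xi_j$ as its second term, and this matches the factor $q_j(ui)$ which now appears in the proof of Proposition \ref{dual}. In Lemma \ref{inverse} we take $Ue_{wa}=q_a(w)e_{aw}$ and $Se_{abv}=q_{ab}e_{bav}$. The factorization remains true, because $q_a(w)$ does not depend on the order of the letters of $w$. All estimates then hold with $q_*$ instead of $|q|$, which gives Theorem \ref{main} for the mixed $q_{ij}$-Gaussians.
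\end{rem}

\end{document}
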